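\documentclass[aps,pre,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Weakened connections in the threshold SIS model beyond mean field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The threshold susceptible-infected-susceptible model with weakened connections is analysed as a stochastic process on a quenched scale-free network, with no mean-field closure. Let $\gamma>2$ be the degree exponent and $\omega\leq1$ the weakening parameter. The prevalence $\rho$ at small infection rate $\lambda$ is determined rigorously in the whole $(\gamma,\omega)$ plane. For $\gamma-\omega<2$, the algebraic decay predicted by Dias and Hase is exact, and so is the mean-field amplitude. For $\gamma-\omega>2$ and $\omega>0$, the predicted infection threshold does not exist, and $\ln(1/\rho)$ is, up to constant factors, $\Lambda^{3/2}\exp\sqrt{2\Lambda\ln b}$, where $\Lambda=\ln(1/\lambda)$ and $b=(\gamma-\omega-1)/\omega$. This law comes from hierarchies of hubs whose depth diverges as $\lambda\to0$. It also holds on the line $\gamma-\omega=2$, except at $(\gamma,\omega)=(3,1)$, where $\ln(1/\rho)$ is of order $\Lambda^{2}$. The infection threshold is positive if and only if $\omega\leq0$.
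\end{abstract}

\maketitle

\section{Introduction}

Reducing the contacts of infected individuals is a basic measure against an epidemic. A model of this measure should tell whether the disease is eradicated or only becomes rare and, in the second case, how rare. On heterogeneous networks these questions are usually treated by the heterogeneous mean-field (HMF) approximation \cite{PSV01}, which keeps the degree distribution and discards the correlations between neighbours.

For the standard susceptible-infected-susceptible model (s-SIS), where the infection rate of a vertex is proportional to its number of infected neighbours, the error made by this approximation is known. Chatterjee and Durrett \cite{CD09} proved that the infection threshold vanishes on power-law random graphs where the HMF threshold is positive. Mountford, Valesin and Yao \cite{MVY13} then found the order of the prevalence at small infection rate. Survival and extinction under degree-dependent transmission rates were studied in \cite{BKV23}.

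Less is known about the threshold model (t-SIS), where one infected neighbour is as effective as many \cite{M16,CMF18}. Dias and Hase \cite{DH21} introduced a parameter $\omega$ that weakens the connections and obtained the HMF critical behaviour of this model for degree distributions $P(k)\sim k^{-\gamma}$. They found a new decay exponent for $\gamma-\omega<2$ and a positive threshold for $\gamma-\omega>2$. Later work on mitigation has also used the HMF approach \cite{DH26}. When the infection rate of a vertex is bounded, a star remains active only for a time polynomial in its size \cite{KBS15}, and the simulations of Cota, Mata and Ferreira \cite{CMF18} support a positive threshold for $\gamma>3$ and $\omega=1$. Recently, however, He, Dhara and Mukherjee \cite{HDM26} showed that two-layer ``hierarchical stars'' sustain an epidemic with waning immunity at every infection rate, and they indicated how their proof extends to the threshold rule. Since immunity can only hinder the infection, persistence of the t-SIS model at $\omega=1$ should be credited to them. Their theorems concern the survival time and do not give the size of the prevalence.

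In this work, we determine the prevalence of the stochastic t-SIS model at small infection rate, for all $\gamma>2$ and $\omega\leq1$, by proving matching upper and lower bounds. The exponent of \cite{DH21} is confirmed for $\gamma-\omega<2$. In the rest of the region $\omega>0$, the prevalence is positive but smaller than any power of the infection rate, and its form is not a function of $\gamma-\omega$ alone. The lower bound extends the hierarchical stars of \cite{HDM26} to an unbounded and optimised number of layers. The upper bound shows that no other structure of the network does better.

Section \ref{hmf} recalls the mean-field predictions, and Section \ref{model} defines the stochastic model. The regions $\gamma-\omega<2$ and $\gamma-\omega\geq2$ are treated in Sections \ref{low} and \ref{high}, whose results are equations \eqref{main1} and \eqref{main2}. They are compared with earlier ones in Section \ref{comparison}, and Section \ref{conclusions} concludes. The longer proofs are in the Appendices.

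\section{Heterogeneous mean-field model}
\label{hmf}

We consider a degree distribution $P$ on the positive integers such that
\begin{align}
P(k)\simeq c_{0}k^{-\gamma}\quad(k\to\infty),\qquad \gamma>2,\qquad \langle k(k-1)\rangle>\langle k\rangle,
\label{P}
\end{align}
where $\langle\cdot\rangle$ is the average with respect to $P$. The last condition, whose left side may be infinite, is the usual one for a giant component. It holds whenever the minimum degree is at least $2$. The degree at the end of a link has distribution $q(k)=kP(k)/\langle k\rangle$. We set
\begin{align}
a:=\gamma-\omega-1>0,\qquad \Lambda:=\ln(1/\lambda).
\end{align}
The notation $f\simeq g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ stays between two positive constants. The letters $c$ and $C$ denote positive constants that depend only on $P$ and $\omega$ and may change from line to line. In all asymptotic estimates $\lambda$ is assumed small enough.

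With unit recovery rate, the HMF equation for the probability $\rho_{k}$ that a vertex of degree $k$ is infected reads
\begin{align}
\partial_{t}\rho_{k}=-\rho_{k}+\lambda(1-\rho_{k})\left[1-(1-\Theta)^{k}\right],\qquad
\Theta=\frac{1}{Z}\sum_{k}k^{\omega}P(k)\rho_{k}.
\label{HMF}
\end{align}
Dias and Hase take $Z=\langle k^{\omega}\rangle$. In the present notation, their result for $a<1$ is
\begin{align}
\rho_{\rm HMF}\simeq\langle k\rangle\,\lambda\left[\frac{c_{0}\Gamma(1-a)}{aZ}\,\lambda\right]^{\frac{1}{1-a}}\qquad(\lambda\to0).
\label{HMFresult}
\end{align}
For $a>1$ they find the threshold $\lambda_{c}=Z/\langle k^{\omega+1}\rangle$, above which the prevalence grows with exponent $1/(a-1)$ if $a<2$ and exponent $1$ if $a>2$.

\section{Stochastic model with weakened connections}
\label{model}

\subsection{General setting}

The network is the configuration model on $N$ vertices, with independent degrees drawn from $P$ (one half-edge is added if their sum is odd). The degree of $x$ is denoted by $k_{x}$. Each vertex carries two independent Poisson processes: \emph{recoveries}, at rate $1$, and \emph{attempts}, at rate $\lambda$. Each attempt of $x$ has a \emph{list}, in which every link from $x$ to a neighbour $y$ places $y$, independently, with probability
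\begin{align}
p(k_{y})=k_{y}^{\omega-1}.
\end{align}
At a recovery the vertex becomes susceptible. At an attempt it becomes infected if its list contains an infected vertex.

For $\omega=1$ this is the usual t-SIS model. For $\omega<1$, infected vertices of large degree are harder to reach. The HMF closure of this process is \eqref{HMF} with $Z=\langle k\rangle$. This agrees with \cite{DH21} at $\omega=1$. For $\omega<1$ the choice $Z=\langle k^{\omega}\rangle$ would require $p>1$ at the smallest degree, so we use $Z=\langle k\rangle$; the HMF exponents do not depend on $Z$. We will often use
\begin{align}
q(k)p(k)\simeq\frac{c_{0}}{\langle k\rangle}\,k^{-1-a}.
\label{qp}
\end{align}

Let $\rho_{N}(t)$ be the expected fraction of infected vertices at time $t$, averaged over networks and dynamics, when all vertices are initially infected. The prevalence and the infection threshold are
\begin{align}
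\rho=\lim_{t\to\infty}\lim_{N\to\infty}\rho_{N}(t),\qquad \lambda_{c}=\inf\{\lambda:\rho>0\}.
\label{rho}
\end{align}

The case $\omega\leq0$ is immediate. An infected vertex of degree $k$ causes infections at a total rate of at most $\lambda kp(k)\leq\lambda$. Hence $\rho_{N}(t)\leq e^{-(1-\lambda)t}$, and
\begin{align}
\lambda_{c}\geq1\qquad(\omega\leq0).
\label{main0}
\end{align}
From now on, $0<\omega\leq1$.

\subsection{Dual process}

To decide whether a vertex is infected, one follows its possible sources of infection backwards in time. This gives the dual process \cite{H78}: an occupied vertex is vacated at its recoveries and, at its attempts, makes every vertex of the list occupied. Thus $\rho_{N}(t)$ is the probability that the dual, started from a random vertex, is nonempty at time $t$. Below, time runs in the direction of the dual.

The neighbourhood of a random vertex converges in law to a Galton--Watson tree $\T$ \cite[Chap.~4]{vdH24}. Its root $o$ has $k$ children with probability $P(k)$, and every other vertex has $k-1$ children with probability $q(k)$. We write $\T_{x}$ for the subtree formed by $x$ and its descendants.

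A \emph{chain} is a finite sequence of attempts $(x_{0},t_{0}),\dots,(x_{n},t_{n})$, with increasing times, such that each $x_{i+1}$ either equals $x_{i}$ or is in the list of $(x_{i},t_{i})$, and has no recovery in $[t_{i},t_{i+1}]$. The last attempt is then \emph{reached} from the first. The dual started from $x$ reaches the attempts of $x$ that precede its first recovery, and all attempts reached from these. A vertex is occupied at time $t$ if an attempt placed there would be reached. Appendix \ref{apA} shows that the limits in \eqref{rho} exist and that
\begin{align}
\rho=\Prob\left(\text{the dual on $\T$ started from $o$ reaches infinitely many attempts}\right).
\label{dual}
\end{align}
In particular, $\rho$ is nondecreasing in $\lambda$.

Whether an attempt is reached depends only on earlier events, and not on its own list. On a fixed tree, the chains that leave an attempt are therefore independent of the way it was reached. This will be used repeatedly to multiply probabilities and expected numbers of attempts.

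\section{Prevalence for $\gamma-\omega<2$}
\label{low}

Here $0<a<1$, and we prove that
\begin{align}
\rho\simeq\langle k\rangle\,B^{\frac{1}{2-\gamma+\omega}}\,\lambda^{\frac{3-\gamma+\omega}{2-\gamma+\omega}}\quad(\lambda\to0),
\qquad B:=\frac{c_{0}\,\Gamma(2-\gamma+\omega)}{(\gamma-\omega-1)\langle k\rangle}.
\label{main1}
\end{align}
This is \eqref{HMFresult} with $Z=\langle k\rangle$.

Define the increasing concave function
\begin{align}
\psi(u):=\sum_{k}q(k)p(k)\left[1-(1-u)^{k-1}\right]\qquad(0\leq u\leq1).
\end{align}
The bracket is at most $\min(1,ku)$, so \eqref{qp} and dominated convergence give
\begin{align}
\psi(u)\simeq\frac{c_{0}u^{a}}{\langle k\rangle}\int_{0}^{\infty}\frac{1-e^{-y}}{y^{1+a}}\,\textup{d}y=Bu^{a}\qquad(u\to0).
\label{psi}
\end{align}

For the lower bound we discard reinfections, as was done for the s-SIS model in \cite{MVY13}. From an attempt $(x,t)$, retain each listed child whose first event after $t$ is an attempt, and continue from that attempt only. The retained attempts form a branching process. The probability $u$ that a given child starts an infinite line is the largest solution of
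\begin{align}
u=\frac{\lambda}{1+\lambda}\,\psi(u).
\end{align}
This solution is positive by \eqref{psi} and is at most $\lambda$, so $u\simeq(B\lambda)^{1/(1-a)}$. Hence
\begin{align}
\rho\geq\frac{\lambda}{1+\lambda}\sum_{k}P(k)\left[1-(1-u)^{k}\right]\simeq\langle k\rangle\,\lambda\,(B\lambda)^{\frac{1}{1-a}}.
\end{align}
Appendix \ref{apB} proves that reinfections change this value only by a factor $1+o(1)$, which completes the proof of \eqref{main1}.

\section{Prevalence for $\gamma-\omega\geq2$}
\label{high}

Here $a\geq1$. We introduce
\begin{align}
b:=\frac{a}{\omega}=\frac{\gamma-\omega-1}{\omega}\geq1,\qquad \zeta:=\sqrt{2\Lambda\ln b},
\end{align}
and note that $b=1$ only at $(\gamma,\omega)=(3,1)$. Our main result is that $\rho>0$ for every $\lambda>0$ and that, as $\lambda\to0$,
\begin{align}
\ln\frac{1}{\rho}\asymp\Psi:=\left\{
\begin{array}{lcl}
\Lambda^{3/2}\exp\sqrt{2\Lambda\ln b} & , & b>1\\[4pt]
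\Lambda^{2} & , & b=1
\end{array}\right..
\label{main2}
\end{align}

\subsection{Hierarchies of hubs}

A vertex attempts at rate $\lambda$, however many neighbours keep it occupied. To sustain the dual, a hub must therefore be reoccupied by its neighbours during a time longer than $1/\lambda$ after each attempt. We build such a long memory in stages.

For a vertex $x\neq o$ and a fixed tree, let $Y_{x}(t)$ be the probability that $x$ is occupied at time $t$ in the dual started from $x$ and confined to $\T_{x}$. Concatenating chains gives $Y_{x}(t+t')\geq Y_{x}(t)Y_{x}(t')$. Let
\begin{align}
R(t):=\E\left[p(k_{x})Y_{x}(t)\right].
\end{align}
Put $\eta:=\lambda/10$. Given two unit intervals, a vertex has no recovery in either and an attempt in a prescribed one with probability $e^{-2}(1-e^{-\lambda})\geq\eta$.

Suppose that $x$ has an attempt in $[0,1]$ and no recovery in $[0,1]\cup[t+1,t+2]$. Then $x$ is occupied at time $t+2$ if some child $y$ satisfies three conditions:
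\begin{itemize}
\item it is listed by the first attempt of $x$;
\item the dual in $\T_{y}$, started from $y$ at time $1$, occupies $y$ at time $t+1$;
\item it has no recovery in $[0,1]\cup[t+1,t+2]$, and has a first attempt in $[t+1,t+2]$ that lists $x$.
\end{itemize}
The children are independent, so
\begin{align}
\E\left[Y_{x}(t+2)\mid k_{x}=k\right]\geq\eta\left\{1-\left[1-\eta\,p(k)R(t)\right]^{k-1}\right\}.
\end{align}
The right side is at least $\eta/3$ when $k^{\omega}\geq1/(\eta R(t))$. By \eqref{qp}, the sum of $q(k)p(k)$ over these degrees is at least $c[\eta R(t)]^{b}$. Since $Y_{x}(j(t+2))\geq Y_{x}(t+2)^{j}$, Jensen's inequality at fixed $k$ yields
\begin{align}
R\big(j(t+2)\big)\geq c\left[\eta R(t)\right]^{b}(\eta/3)^{j}\qquad(j=1,2,\dots).
\label{step}
\end{align}
Thus one more layer multiplies the time by $j$, while the cost $\ln(1/R)$ is multiplied by $b$ and increased by about $j\Lambda$.

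Take $t_{0}=2$, $j_{n}=\lceil2b^{n}\rceil$ and $t_{n+1}=j_{n}(t_{n}+2)$, and let $H_{n}:=\sup_{t\leq t_{n}}\ln[1/R(t)]$. Since $Y_{x}(t)\geq e^{-t}$, we have $H_{0}\leq C$. Every time in $[2,t_{n+1}]$ can be written as $j(t+2)$ with $j\leq j_{n}$ and $0\leq t\leq t_{n}$. Therefore \eqref{step} gives $H_{n+1}\leq bH_{n}+Cb^{n}\Lambda$, and
\begin{align}
H_{n}\leq C(n+1)b^{n}\Lambda,\qquad t_{n}\geq2^{n}b^{n(n-1)/2}.
\label{Hn}
\end{align}
The memory we need is
\begin{align}
\tau:=\Lambda^{4}e^{\zeta}/\lambda.
\label{tau}
\end{align}
If $b>1$, then $\ln(2\tau)=\Lambda+\mathcal{O}(\sqrt{\Lambda})$, so $t_{n}\geq2\tau$ for some $n=\sqrt{2\Lambda/\ln b}+\mathcal{O}(1)$, and this $n$ satisfies $b^{n}\leq Ce^{\zeta}$. If $b=1$, some $n=\mathcal{O}(\Lambda)$ suffices. In both cases \eqref{Hn} implies
\begin{align}
r:=\inf_{t\leq2\tau}R(t)\geq e^{-C\Psi}.
\label{r}
\end{align}
Appendix \ref{apC} deduces from \eqref{r} that hubs of degree $e^{\mathcal{O}(\Psi)}$ sustain the dual forever with probability at least $2/3$. This gives $\rho\geq e^{-C\Psi}$.

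\subsection{Optimality of the hierarchies}

For the upper bound, each vertex receives a level $i$, which measures the time scale $2^{i}$ on which its subtree can keep it occupied. Set
\begin{align}
I:=\left\lfloor\frac{\Lambda-\sqrt{\Lambda}}{\ln2}\right\rfloor,\qquad
z_{i}:=(2^{i}\lambda)^{-1/2}\geq e^{\sqrt{\Lambda}/2}\quad(1\leq i\leq I),
\label{scales}
\end{align}
and define
\begin{align}
F_{1}=0,\qquad F_{i+1}=b\min_{1\leq j\leq i}\left[F_{j}+2^{i-j}\ln z_{i}\right].
\label{F}
\end{align}
This recursion has the same structure as \eqref{step}. Appendix \ref{apD} shows that vertices of level $i$ have weight at most $e^{-F_{i}}$, and that the dual dies out unless it meets a vertex of level $I+1$ or of extremely large degree. The outcome is
\begin{align}
\rho\leq Ce^{-F_{I+1}}+Ce^{-1/\sqrt{\lambda}}.
\label{upper}
\end{align}
Appendix \ref{apE} proves that $F_{I+1}\geq c\Psi$. Since $\Psi=o(1/\sqrt{\lambda})$, we obtain $\rho\leq e^{-c\Psi}$, and \eqref{main2} follows.

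\section{Comparison with the mean-field and s-SIS results}
\label{comparison}

Equations \eqref{main0}, \eqref{main1} and \eqref{main2} cover all $\gamma>2$ and $\omega\leq1$. Table \ref{tab} sets them beside the HMF predictions.

\begin{table}[h]
\caption{\label{tab} The t-SIS model at small $\lambda$, with $\Lambda=\ln(1/\lambda)$ and $b=(\gamma-\omega-1)/\omega$.}
\begin{ruledtabular}
\begin{tabular}{lll}
Region & HMF \cite{DH21} & Stochastic model\\
\hline
$\gamma-\omega<2$ & $\rho\asymp\lambda^{(3-\gamma+\omega)/(2-\gamma+\omega)}$ & the same, with amplitude \eqref{main1}\\
$\gamma=3$, $\omega=1$ & $\lambda_{c}=0$, non-algebraic decay & $\ln(1/\rho)\asymp\Lambda^{2}$\\
$\gamma-\omega=2$, $\omega<1$ & $\lambda_{c}=0$, non-algebraic decay & $\ln(1/\rho)\asymp\Lambda^{3/2}e^{\sqrt{2\Lambda\ln b}}$\\
$\gamma-\omega>2$, $\omega>0$ & $\lambda_{c}>0$ & $\lambda_{c}=0$, $\ln(1/\rho)\asymp\Lambda^{3/2}e^{\sqrt{2\Lambda\ln b}}$\\
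$\omega\leq0$ & $\lambda_{c}>0$ & $\lambda_{c}\geq1$
\end{tabular}
\end{ruledtabular}
\end{table}

In the HMF theory all exponents depend only on $\gamma-\omega$. In the stochastic model this reduction fails for $\gamma-\omega\geq2$. For example, $(\gamma,\omega)=(7/2,1)$ and $(3,1/2)$ have the same HMF exponents, but $b=3/2$ for the first pair and $b=3$ for the second. The reason is visible in \eqref{step}: a listed neighbour has degree above $k$ with probability of order $k^{-a}$, whereas the feedback that a hub receives from its neighbours grows as $k^{\omega}$.

The HMF theory also gives the s-SIS and t-SIS models the same threshold and exponents when $\gamma-\omega>2$. For $\omega=1$ and minimum degree at least $3$, the prevalence of the stochastic s-SIS model is \cite{MVY13}
\begin{align}
\rho_{\text{s-SIS}}\asymp\left\{
\begin{array}{lcl}
\lambda^{1/(3-\gamma)} & , & 2<\gamma\leq5/2\\
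\lambda^{2\gamma-3}\Lambda^{2-\gamma} & , & 5/2<\gamma\leq3\\
\lambda^{2\gamma-3}\Lambda^{4-2\gamma} & , & \gamma>3
\end{array}\right..
\end{align}
The two models therefore differ most where the HMF theory identifies them. For $\gamma>3$, one prevalence is algebraic up to logarithms and the other is smaller than every power of $\lambda$. On the other hand, the HMF exponent is correct for all $\gamma<3$ in the t-SIS model, but only for $\gamma\leq5/2$ in the s-SIS model.

\section{Discussion and conclusions}
\label{conclusions}

We have obtained the low-rate behaviour of the t-SIS model with weakened connections on a quenched scale-free network. For $\gamma-\omega<2$, the mean-field prevalence is asymptotically exact. For $\gamma-\omega\geq2$ and $\omega>0$, the logarithm of the prevalence is determined up to constant factors, and for $b>1$ it is attained by hierarchies with about $\sqrt{2\Lambda/\ln b}$ layers of hubs. Weakening the connections creates a disease-free phase only when $\omega\leq0$, that is, when the total exposure $k^{\omega}$ of a vertex is bounded.

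For $\omega=1$, the dual is the model called SIS-$\mathcal{A}$ in \cite{CMF18}, where a vertex infects all its neighbours at once. By \eqref{dual}, equations \eqref{main1} and \eqref{main2} also give the probability that a single seed survives in that model on $\T$.

A prevalence as small as \eqref{main2} can be seen only in networks with $N\gg1/\rho$, which plausibly explains the apparent threshold in the simulations of \cite{CMF18}. Our results take the limit $N\to\infty$ first, so they do not address this crossover or the extinction time of a finite network. Whether $\ln(1/\rho)/\Psi$ converges also remains open.

\appendix

\section{}
\label{apA}

Here we prove \eqref{dual}. Call an event of the dual any recovery or attempt at an occupied vertex. The first $n$ events involve only the ball of radius $n+1$ around the starting vertex. By local convergence, the probability of dying out by time $t$ within $n$ events converges, as $N\to\infty$, to the same probability on $\T$.

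On any finite network and for any integer $M$, the probability of dying out by time $t$ after more than $n$ events is at most
\begin{align}
(1-e^{-t})^{M}+\Prob\left(\text{Poisson}[(1+\lambda)Mt]>n\right).
\end{align}
Indeed, if $M$ vertices are ever occupied together, all of them must recover before time $t$. Otherwise, events occur at a rate below $(1+\lambda)M$. The bound does not depend on the network, and it vanishes as $n\to\infty$ and then $M\to\infty$.

Hence $1-\rho_{N}(t)$ converges to the probability that the dual on $\T$ dies out by time $t$ after finitely many events. Almost surely, it dies out after finitely many events if and only if it reaches finitely many attempts. Letting $t\to\infty$ gives \eqref{dual}.

\section{}
\label{apB}

Here we prove the upper bound in \eqref{main1}. Fix $\epsilon>0$ and set
\begin{align}
T=\lambda^{-1/2},\qquad h=\lceil\sqrt{\Lambda}\rceil,\qquad K=\lambda^{-\frac{2}{1-a}},\qquad u_{*}=\left[(1+\epsilon)B\lambda\right]^{\frac{1}{1-a}}.
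\end{align}

\bigskip\noindent
(i) \emph{Escape from the root.} An attempt $(x,t)$, reached or not, \emph{opens} a child $y$ if it lists $y$ and the first event of $y$ after $t$ is an attempt occurring by time $T$. A vertex is open if some attempt of its parent opens it. The root is open if its first event is an attempt occurring by time $T$. A chain from the root first enters a vertex from its parent. Therefore every vertex with a reached attempt in $[0,T]$ is joined to $o$ by a path of open vertices.

Let $u_{n}$ be the supremum over $t$ of the probability of the following event: an attempt at $(x,t)$ opens a given child $y$, and some open path descending from $y$ either goes down $n$ generations or contains a vertex of degree above $K$, possibly $y$ itself. Clearly $u_{0}\leq\lambda$.

Given $k_{y}$, the attempt opens $y$ with probability at most $\lambda p(k_{y})$. Conditionally on this, the number $n_{y}$ of attempts of $y$ in $[0,T]$ is stochastically at most $1+\text{Poisson}(\lambda T)$. Given the times of these attempts, the children of $y$ are independent, and each continues the path as required with probability at most $n_{y}u_{n-1}$. Concavity gives $\psi(\min(1,n_{y}u))\leq n_{y}\psi(u)$. Thus
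\begin{align}
u_{n}\leq\lambda(1+\lambda T)\,\psi(u_{n-1})+C\lambda K^{-a}.
\label{b1}
\end{align}
Let $\bar u_{n}:=u_{*}(\lambda/u_{*})^{a^{n}}$. These numbers lie in $[u_{*},\lambda]$ and satisfy $\bar u_{0}=\lambda$ and $\bar u_{n}=(1+\epsilon)B\lambda\bar u_{n-1}^{a}$. Since $\lambda T\to0$ and $K^{-1}=o(u_{*})$, equations \eqref{psi} and \eqref{b1} give $u_{n}\leq\bar u_{n}$ by induction. Moreover $a^{h}\Lambda\to0$, so $\bar u_{h-1}\simeq u_{*}$.

Let $\mathcal{E}$ be the event that an open path starting at $o$ reaches depth $h$ or contains a vertex of degree above $K$. The same argument at the root gives
\begin{align}
\Prob(\mathcal{E})\leq\lambda(1+\lambda T)\langle k\rangle u_{h-1}+C\lambda K^{1-\gamma}\leq[1+o(1)]\,\langle k\rangle\lambda u_{*}.
\label{b2}
\end{align}

\bigskip\noindent
(ii) \emph{Extinction without escape.} Let $V$ be the set of vertices of depth at most $h$ whose proper ancestors all have degree at most $K$. Then $|V|\leq K^{h+1}=e^{\mathcal{O}(\Lambda^{3/2})}$. A given vertex has more than $\Lambda$ attempts in $[0,T]$ with probability at most $(\lambda T)^{\Lambda}=e^{-\Lambda^{2}/2}$. It has a subinterval of $[0,T]$ of length $\Lambda^{2}$ without recoveries with probability at most $Te^{-\Lambda^{2}/2}$. Outside an event of probability $e^{-c\Lambda^{2}}$, neither happens anywhere in $V$.

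Suppose that this is the case, that $\mathcal{E}$ fails, and that infinitely many attempts are reached. Those in $[0,T]$ belong to vertices of $V$ of depth below $h$ and degree at most $K$, so there are finitely many of them. Hence some chain from $o$ continues past time $T$, and its first attempt after $T$ is also in $V$.

Before time $T$ this chain visits each vertex at most $\Lambda$ times, and so enters at most $\Lambda$ of its children. It therefore visits at most $\Lambda^{i}$ vertices of depth $i$, and has at most $\Lambda^{h+1}$ attempts in $[0,T]$. These attempts cut $[0,T]$ into intervals, each free of recoveries at some vertex of $V$. Consequently
\begin{align}
T\leq(\Lambda^{h+1}+1)\Lambda^{2}=e^{\mathcal{O}(\sqrt{\Lambda}\ln\Lambda)},
\end{align}
which contradicts $T=e^{\Lambda/2}$. We conclude that $\rho\leq\Prob(\mathcal{E})+e^{-c\Lambda^{2}}$. As $\epsilon$ is arbitrary, \eqref{b2} proves the upper bound.

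\section{}
\label{apC}

Here we deduce $\rho\geq e^{-C\Psi}$ from \eqref{r}. The passage from one long-lived hub to the next follows the usual strategy for the s-SIS model \cite{P92,CD09}. Let
\begin{align}
K:=\left\lceil\left(\frac{\tau}{\lambda r}\right)^{1/\omega}\right\rceil .
\end{align}
By \eqref{tau} and \eqref{r},
\begin{align}
\lambda K^{\omega}r\geq\tau,\qquad \ln K\leq C\Psi,\qquad \Lambda\ln K=o(\lambda\tau).
\label{c1}
\end{align}
Call a vertex a \emph{hub} if its degree lies in $[K,2K]$. Consider an attempt at time $0$ at a hub $x$. Split its children, without examining them, into sets $\mathcal{C}$ and $\mathcal{C}'$ of at least $K/3$ elements each. All estimates below are uniform in $k_{x}$.

\bigskip\noindent
(i) \emph{The set $\mathcal{C}$ sustains the hub.} The variables $p(k_{y})Y_{y}(t)$, $y\in\mathcal{C}$, are independent, lie in $[0,1]$, and have mean at least $r$ for $t\leq2\tau$. By Chernoff's bound,
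\begin{align}
\sum_{y\in\mathcal{C}}p(k_{y})Y_{y}(t)\geq Kr/6\qquad\text{for all integers }0\leq t\leq2\tau,
\label{c2}
\end{align}
except with probability $(2\tau+1)e^{-Kr/24}=o(1)$. Fix a tree satisfying \eqref{c2}.

For an even integer $t\in[\tau,2\tau-2]$, let $E_{t}$ be the event that some $y\in\mathcal{C}$ is listed by $(x,0)$, is occupied at time $t$ by its own dual in $\T_{y}$, has no recovery in $[t,t+1]$, and has a first attempt in that interval that lists $x$. By \eqref{c1} and \eqref{c2}, $E_{t}$ fails with probability at most
\begin{align}
\exp\left[-\eta\,p(k_{x})Kr/6\right]\leq e^{-c\tau}.
\end{align}
Let $E_{t}'$ be the event that $x$ has no recovery in $[t,t+2]$ and has an attempt in $[t+1,t+2]$. The events $E_{t}'$ are independent and each has probability at least $\eta$. If $E_{t}$ and $E_{t}'$ both occur, that attempt is reached. Hence an attempt of $x$ in $[\tau,2\tau]$ is reached, using only $x$ and the subtrees of $\mathcal{C}$, except with probability
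\begin{align}
\tau e^{-c\tau}+e^{-c\lambda\tau}\leq\delta:=e^{-c'\lambda\tau},
\end{align}
where $c'>0$ is a constant.

The time of the first such attempt is a stopping time, so the argument can be repeated from it. With probability at least $1-\sqrt{\delta}$, we obtain $M=\lfloor\delta^{-1/2}\rfloor$ reached attempts of $x$, separated by at least $\tau$. Their times are independent of the subtrees of $\mathcal{C}'$, of the events there, and of which members of $\mathcal{C}'$ they list.

\bigskip\noindent
(ii) \emph{The set $\mathcal{C}'$ leads to two new hubs.} By \eqref{P}, there is a constant $D$ with $\mu:=\sum_{k\leq D}(k-1)q(k)>1$. Explore the subtree of $y\in\mathcal{C}'$, treating vertices of degree above $D$ as childless. This is a supercritical branching process with bounded offspring. By the second moment inequality, with probability at least $c$ it has at least $\mu^{\ell-1}/2$ vertices at distance $\ell$ from $x$. Each of these is independently a hub with probability at least $cK^{2-\gamma}$. For $\ell=\lceil C\ln K\rceil$, a hub is therefore found with probability at least $c$.

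With probability $1-o(1)$ this happens for two different members of $\mathcal{C}'$. We obtain hubs $x'$ and $x''$ whose subtrees have not been examined.

Let $x=v_{0},v_{1},\dots,v_{\ell}$ be the path to one of them. An attempt $(x,t)$ reaches an attempt of $v_{\ell}$ if, for each $l\geq1$, the vertex $v_{l}$ is listed by the preceding attempt, has an attempt in $[t+l-1,t+l]$, and has no recovery in $[t+\max(l-2,0),t+l]$. This has probability at least
\begin{align}
\frac{[\eta\,p(D)]^{\ell}}{2K}\geq e^{-C\Lambda\ln K}.
\end{align}
Since $\ell\leq\tau$, the $M$ attempts of part (i) give independent trials, and $Me^{-C\Lambda\ln K}\to\infty$ by \eqref{c1}. Altogether, attempts at both $x'$ and $x''$ are reached in this way with probability $1-o(1)\geq3/4$.

\bigskip\noindent
(iii) \emph{Iteration.} Let $\sigma_{n}$ be the probability, averaged over $\T_{x}$, that an attempt at a hub $x$ reaches within $\T_{x}$ an attempt at least $n\ell$ generations below. We take the infimum over the degree of $x$ and over whether $x$ is the root.

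Given everything outside $\T_{x'}$ and $\T_{x''}$, the first attempts of $x'$ and $x''$ reached along the two paths occur at stopping times of their own Poisson processes. The continuations in the two subtrees are therefore independent, and
\begin{align}
\sigma_{0}=1,\qquad\sigma_{n+1}\geq\tfrac34\left[1-(1-\sigma_{n})^{2}\right].
\end{align}
By induction, $\sigma_{n}\geq2/3$ for all $n$. The root is a hub whose first event is an attempt with probability at least $c\lambda K^{1-\gamma}$. Hence $\rho\geq c\lambda K^{1-\gamma}\geq e^{-C\Psi}$.

\section{}
\label{apD}

Here we prove \eqref{upper}. Recursions over subtrees were used to prove extinction of the s-SIS model in \cite{BNNS21}. The recursion below follows many time scales at once, and uses the fact that a vertex attempts at rate $\lambda$ however often it is reoccupied. With $I$ and $z_{i}$ as in \eqref{scales}, set
\begin{align}
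\theta_{i}:=2^{-i},\qquad K:=e^{1/\sqrt{\lambda}},\qquad \nu:=\sum_{k\leq K}k\,q(k)p(k)\leq\frac{C}{\sqrt{\lambda}}.
\end{align}
The bound on $\nu$ follows from \eqref{qp} and $a\geq1$. Fix a depth $d$ and, in parts (i)--(iii), ignore all deeper vertices. No constant will depend on $d$.

\bigskip\noindent
(i) \emph{Levels.} On a fixed tree, we define a level $L_{x}\in\{1,\dots,I+1\}$ and numbers $W_{x}^{(1)},\dots,W_{x}^{(I)}$, working upwards from depth $d$. Once they are known for the children $y$ of $x$, put
\begin{align}
S_{x}^{(j)}:=\lambda\,p(k_{x})\sum_{y}p(k_{y})W_{y}^{(j)},
\label{d1}
\end{align}
which is zero at depth $d$. Say that $x$ is \emph{overloaded at scale} $i\leq I$ if
\begin{align}
S_{x}^{(j)}>z_{i}^{\,2^{i-j}}\qquad\text{for some }1\leq j\leq i.
\label{d2}
\end{align}
Let $L_{x}-1$ be the largest scale at which $x$ is overloaded, with $L_{x}=1$ if there is none. Call $x$ \emph{blocked} if $L_{x}=I+1$ or $k_{x}>K$. For a blocked vertex, all $W_{x}^{(i)}$ are zero.

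If $x$ is not blocked, place an attempt at $(x,0)$. An attempt of $x$ has \emph{class} $i$ if $i$ is the least index such that it is reached from $(x,0)$ by a chain in $\T_{x}$ through unblocked vertices of level at most $i$. The initial attempt has class $L_{x}$, and no class is smaller. Define $W_{x}^{(i)}$ as the expected sum of $e^{\theta_{i}t}$ over the attempts $(x,t)$ of class $i$. All these quantities depend only on $k_{x}$ and $\T_{x}$.

\bigskip\noindent
(ii) \emph{Bounds on a fixed tree.} Let $x$ be unblocked. Between two consecutive attempts of $x$, a chain in $\T_{x}$ makes one of two kinds of \emph{passage}. A passage of class $0$ is a direct step, with no recovery of $x$. In a passage of class $j\geq1$, the chain steps to an attempt of a child $y$, continues in $\T_{y}$ to an attempt of $y$ that has class $j$ relative to the first, and steps back to $x$.

Let $g_{j}(t)$ be the probability that attempts placed at $(x,0)$ and $(x,t)$ are joined by a passage of class $j$. Then $g_{0}(t)=e^{-t}$. For $j\geq1$, we bound $g_{j}$ by the expected number of choices of $y$ and of its two attempts. After integration against $e^{\theta_{j}t}$, the three parts of the passage contribute $\lambda p(k_{y})/(1-\theta_{j})$, $W_{y}^{(j)}$ and $p(k_{x})/(1-\theta_{j})$. Since $\theta_{j}\leq1/2$,
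\begin{align}
g_{j}\leq1,\qquad\int_{0}^{\infty}e^{\theta_{j}t}g_{j}(t)\,\textup{d}t\leq4S_{x}^{(j)}.
\label{d3}
\end{align}

Take $L_{x}\leq i\leq I$, so that $x$ is not overloaded at scale $i$, and define
\begin{align}
A_{ij}:=\lambda\int_{0}^{\infty}e^{\theta_{i}t}g_{j}(t)\,\textup{d}t,\qquad A_{i}:=\sum_{j=0}^{i}A_{ij}.
\end{align}
For $1\leq j\leq i$, split the integral at the time where $e^{\theta_{i}t}=z_{i}$. Using the first bound of \eqref{d3} before that time and the second after it,
\begin{align}
A_{ij}\leq\lambda\left[2^{i}z_{i}+4z_{i}^{\,1-2^{i-j}}S_{x}^{(j)}\right]\leq\lambda(2^{i}+4)z_{i}\leq\frac{3}{z_{i}}.
\end{align}
Also $A_{i0}\leq2\lambda\leq1/z_{i}$. Hence $A_{i}\leq4Ie^{-\sqrt{\Lambda}/2}\leq1/2$.

An attempt of class $i$ is joined to $(x,0)$ by a sequence of passages of classes at most $i$. If $i>L_{x}$, one of them has class exactly $i$, since otherwise a chain through levels at most $i-1$ would exist. The attempts of $x$ form a Poisson process of rate $\lambda$ and, given their times, passages over consecutive intervals are independent. Summing over all sequences of $n$ passages and integrating over their times, we find
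\begin{align}
W_{x}^{(i)}&\leq\sum_{n\geq0}A_{i}^{n}\leq2 &&(i\geq L_{x}),
\label{d4}\\
W_{x}^{(i)}&\leq\sum_{n\geq1}nA_{ii}A_{i}^{n-1}\leq4A_{ii}\leq16\lambda S_{x}^{(i)} &&(i>L_{x}).
\label{d5}
\end{align}
Let $U_{x}$ be the expected number of attempts of $x$ of all classes, the initial one included. The same sum with $i=I$ gives
\begin{align}
U_{x}\leq\sum_{n\geq0}A_{I}^{n}\leq2.
\label{d6}
\end{align}

\bigskip\noindent
(iii) \emph{Average over trees.} Let $G_{j}$ and $w_{j}$ be the maxima, over the depths $1,\dots,d$ of $x$, of
\begin{align}
\E\left[p(k_{x})\mathbf{1}\{L_{x}=j\}\right]\qquad\text{and}\qquad\E\left[p(k_{x})W_{x}^{(j)}\right],
\end{align}
respectively. Given $k_{x}=k$, the sum \eqref{d1} has mean at most $\lambda k^{\omega}w_{j}$. Since $W_{x}^{(j)}=0$ for $k_{x}>K$, equations \eqref{d4} and \eqref{d5} give $w_{j}\leq2G_{j}+16\lambda^{2}\nu w_{j}$. As $w_{j}$ is finite and $\lambda^{2}\nu\to0$, we have $w_{j}\leq3G_{j}$.

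Given $k_{x}=k$, the terms of \eqref{d1} are independent and, by \eqref{d4}, lie in $[0,2\lambda]$. Chernoff's bound says that such a sum, of mean $m$, exceeds $M\geq m$ with probability at most $(em/M)^{M/(2\lambda)}$. For $M\geq1$ the exponent is at least $b+1$, so
\begin{align}
\Prob\left(S_{x}^{(j)}>M\mid k_{x}=k\right)\leq\min\left(1,\frac{3e\lambda k^{\omega}G_{j}}{M}\right)^{b+1}.
\label{d7}
\end{align}
Furthermore, for every $\xi>0$,
\begin{align}
\sum_{k}q(k)p(k)\min(1,k^{\omega}\xi)^{b+1}\leq C\xi^{b}.
\label{d8}
\end{align}
This follows from \eqref{qp} and $a=\omega b$ by splitting the sum at $k=\xi^{-1/\omega}$.

A vertex of level $i+1$ is overloaded at scale $i$. Combining \eqref{d2}, \eqref{d7} and \eqref{d8},
\begin{align}
G_{i+1}\leq CI\lambda^{b}\max_{1\leq j\leq i}\left(G_{j}\,z_{i}^{-2^{i-j}}\right)^{b}.
\end{align}
Since $CI\lambda^{b}\leq1$ and $G_{1}\leq1$, induction gives $G_{i}\leq e^{-F_{i}}$, with $F_{i}$ defined by \eqref{F}.

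Put $\beta:=e^{-F_{I+1}}+K^{-1}$. We have shown that $\E[p(k_{x})\mathbf{1}\{x\text{ blocked}\}]\leq C\beta$ for $x\neq o$. The bound \eqref{d7} also holds at the root, and $P(k)\leq\langle k\rangle q(k)p(k)$. Hence the root is blocked with probability at most $C\beta$.

\bigskip\noindent
(iv) \emph{Extinction.} Suppose that the root is unblocked, and let $V$ be its component among the unblocked vertices of depth at most $d$. Consider a chain of the dual that stays in $V$ and ends at $v_{n}$, where $o=v_{0},\dots,v_{n}$ is the path from the root. Cut it at its last attempt at each $v_{l}$. It then consists of a chain from $v_{0}$ to $v_{0}$, a step to $v_{1}$, a chain from $v_{1}$ to $v_{1}$ within $\T_{v_{1}}$, and so on.

The expected number of possible first attempts at $o$ is $\lambda$. The step to $v_{l}$ contributes a factor $\lambda p(k_{v_{l}})$, and each closed piece contributes at most $2$, by \eqref{d6}. Therefore the expected number of attempts of $v_{n}$ reached within $V$ is at most
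\begin{align}
(2\lambda)^{n+1}\prod_{l=1}^{n}p(k_{v_{l}}).
\label{d9}
\end{align}
In particular, only finitely many attempts are reached within $V$. For the dual to survive, one of them must list a child that is blocked or has depth $d+1$.

Multiply \eqref{d9} by the listing probability of this child, sum over all paths, and average over the tree. The intermediate vertices have degree at most $K$, so each contributes at most $\nu$. Whether the child is blocked depends only on its own subtree. Thus
\begin{align}
\rho\leq C\beta+C\beta\,\langle k\rangle\sum_{n\geq0}(2\lambda)^{n+1}\nu^{n}+\langle k\rangle(2\lambda)^{d+1}\nu^{d}.
\end{align}
Since $2\lambda\nu\leq1/2$, letting $d\to\infty$ gives $\rho\leq C\beta$, which is \eqref{upper}.

\section{}
\label{apE}

Here we prove that $F_{I+1}\geq c\Psi$. Following the minimising indices in \eqref{F} gives a sequence $I+1=i_{0}>i_{1}>\dots>i_{n}=1$. Put
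\begin{align}
u_{l}:=(i_{l-1}-i_{l})\ln2,\qquad v_{l}:=\sqrt{\Lambda}+u_{1}+\dots+u_{l-1}.
\end{align}
By \eqref{scales}, $\ln z_{i_{l-1}-1}\geq v_{l}/2$. Therefore
\begin{align}
4F_{I+1}\geq\Phi:=\sum_{l=1}^{n}b^{l}e^{u_{l}}v_{l},\qquad\sum_{l=1}^{n}u_{l}=I\ln2\geq\Lambda-2\sqrt{\Lambda}.
\label{e1}
\end{align}

\bigskip\noindent
(i) Case $b=1$. Since $v_{l}\geq1$, we have $v_{l+1}^{2}-v_{l}^{2}=2v_{l}u_{l}+u_{l}^{2}\leq2v_{l}e^{u_{l}}$. Summing over $l$ gives $2\Phi\geq v_{n+1}^{2}-\Lambda\geq c\Lambda^{2}$.

\bigskip\noindent
(ii) Case $b>1$. Write $\kappa=\ln b$, so that $\zeta^{2}=2\kappa\Lambda$. Fix $0<\epsilon<1/2$ and suppose that $\Phi\leq\epsilon\Lambda^{3/2}e^{\zeta}$. The numbers $\alpha_{l}:=b^{l}e^{u_{l}}v_{l}/\Phi$ sum to one, and
\begin{align}
u_{l}\leq\zeta-\kappa l+\ln\epsilon+\ln\left(\alpha_{l}\sqrt{\Lambda}\right)+\ln\frac{\Lambda}{v_{l}}.
\label{e2}
\end{align}
We divide the indices into three groups.

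The first group has $\kappa l>\zeta/2$. Since $\alpha_{l}\leq1$ and $v_{l}\geq\sqrt{\Lambda}$, equation \eqref{e2} gives $u_{l}\leq\zeta-\kappa l+\ln\Lambda$. The sum of $u_{l}$ over this group is thus at most $\zeta^{2}/(8\kappa)+o(\Lambda)=\Lambda/4+o(\Lambda)$. By \eqref{e1}, $v_{l}\geq\Lambda/2$ throughout the group, so the last term of \eqref{e2} is at most $\ln2$.

The second group has $\kappa l\leq\zeta/2$ and $u_{l}\leq\zeta/4$. Here $u_{l}\leq\zeta-\kappa l+\ln(2\epsilon)$ holds directly for large $\Lambda$.

The third group has $\kappa l\leq\zeta/2$ and $u_{l}>\zeta/4$. Its $m$-th member satisfies $v_{l}\geq\sqrt{\Lambda}+(m-1)\zeta/4\geq c_{1}m\sqrt{\Lambda}$, where $c_{1}=\min(1,\sqrt{2\kappa}/4)$. Writing $y_{+}=\max(y,0)$, the last terms of \eqref{e2} add up, over this group, to at most
\begin{align}
\int_{0}^{\infty}\left(\ln\frac{\sqrt{\Lambda}}{c_{1}m}\right)_{+}\textup{d}m=\frac{\sqrt{\Lambda}}{c_{1}}.
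\end{align}

Finally, $\ln(\alpha_{l}\sqrt{\Lambda})\leq\alpha_{l}\sqrt{\Lambda}$, and these upper bounds sum to $\sqrt{\Lambda}$. Adding the three groups,
\begin{align}
\nonumber\sum_{l}u_{l}&\leq\sum_{l\geq1}\left[\zeta+\ln(2\epsilon)-\kappa l\right]_{+}+\left(1+c_{1}^{-1}\right)\sqrt{\Lambda}
\leq\frac{[\zeta+\ln(2\epsilon)]^{2}}{2\kappa}+\left(1+c_{1}^{-1}\right)\sqrt{\Lambda}\\
&=\Lambda-\left[\sqrt{\frac{2}{\kappa}}\,\ln\frac{1}{2\epsilon}-1-c_{1}^{-1}\right]\sqrt{\Lambda}+\mathcal{O}(1).
\end{align}
Choose $\epsilon$, depending only on $b$, so that the last bracket exceeds $3$. This contradicts \eqref{e1} for large $\Lambda$. Hence $\Phi>\epsilon\Lambda^{3/2}e^{\zeta}$, and $F_{I+1}\geq c\Psi$ in both cases.

\end{document}
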